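\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Honeycomb Hubbard Model near van Hove Filling without Counter-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rivasseau and Wang constructed the honeycomb Hubbard model at van Hove filling for $|\lambda|\log^2T\le c$ and showed that it is not a Fermi liquid. Their Hamiltonian contains a momentum dependent counter-term which starts at order $\lambda^2$. We construct the model with no counter-term, in the same range of temperatures, for every chemical potential in $[0,2]$ outside an interval of length $O(|\lambda|^3\log^4|\lambda|)$. We prove that this unmodified model violates Salmhofer's criterion. At distance $d$ from the van Hove energy the second logarithm in the convergence condition is $\log d$ rather than $\log T$. For $d\ge\lambda^2\log^2|\lambda|$ we therefore reach $T=\exp(-c/|\lambda\log|\lambda||)$. At exact van Hove filling a counter-term of size $\lambda^4\log^4|\lambda|$ suffices. When the triangular Fermi surface is kept fixed, the lower bound $\lambda^2/T$ on the second derivatives of the self-energy improves to $\lambda^2|\log T|/T$.
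\end{abstract}

\section{Introduction}

The Hubbard model on the honeycomb lattice is the standard model of interacting electrons in graphene. At half-filling its Fermi surface consists of two points, and it has been constructed down to zero temperature \cite{GM}. When the chemical potential equals the hopping amplitude, the free Fermi surface is a union of triangles whose corners are saddle points of the band. This is the van Hove filling.

Rivasseau and Wang \cite{RW} proved that at this filling the renormalized perturbation series converges for $|\lambda|\log^2T\le c$. They also proved that a second derivative of the self-energy is at least a constant times $\lambda^2/T$, so that the Fermi liquid criterion of Salmhofer \cite{Salm} fails. To keep the triangles in place they add to the Hamiltonian a nonlocal hopping term, which cancels the self-energy on the Fermi surface. Their theorem thus concerns a modified model. They leave open the inversion problem, which relates it to a prescribed bare dispersion relation, and the crossover between half-filling and van Hove filling.

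In this paper we study the nearest neighbor model itself, uniformly in the chemical potential. Let $d$ be the temperature plus the distance of the chemical potential from the interacting van Hove energy. For small $d$ we construct the Schwinger functions when
\[
|\lambda\log T\log d|\le c\qquad\text{and}\qquad d\ge C\lambda^4\log^2T\log^4d ,
\]
and we bound a second derivative of the self-energy from below by a constant times $\lambda^2/d$. The second condition excludes a short interval of chemical potentials, and we have not been able to remove it. On that interval we use a counter-term, but its size is only $\lambda^4\log^4|\lambda|$.

The earlier constructions without counter-terms rely on symmetry or on curvature. On the square lattice at half-filling the Fermi surface is fixed by the particle-hole symmetry \cite{Riv,AMR}. Benfatto, Giuliani and Mastropietro \cite{BGM} treated a moving Fermi surface which is strictly convex, and the perturbative inversion theorem of \cite{FST} also assumes strict convexity. Feldman and Salmhofer \cite{FS} studied van Hove points order by order under a no-nesting condition, and found that frequency derivatives are more singular than spatial ones. Wang \cite{Wang} treated the square lattice at a fixed small distance from half-filling, with counter-terms and with a squared logarithm in the convergence condition.

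In our setting we have no information on the curvature of the interacting Fermi surface, so we do not use sectors. We dress the propagator with the skeleton graphs of order at most about $|\log T|$, and we bound the higher orders in direct space by Hadamard's inequality. This use of Hadamard's inequality goes back to \cite{MR,DMR}. We replace the cubes of those papers by a hierarchy of minimum cuts, which is the edge strength of Bencz\'ur and Karger \cite{BK}. The lower bound uses the positivity of the Gibbs state through Mori's projection \cite{Mori}. It does not require the sunset graph to dominate the self-energy.

\section{The Model and Main results}

\subsection{The honeycomb lattice and the van Hove points}

The honeycomb torus $\Lambda_L$ has sites $(n,A)$ and $(n,B)$, with $n\in(\mathbb Z/L\mathbb Z)^2$. The neighbors of $(n,A)$ are $(n,B)$, $(n+(1,0),B)$ and $(n+(0,1),B)$. Let $h$ be minus the adjacency matrix. In momentum space
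\[
h(\bk)=-\begin{pmatrix}0&\Omega(\bk)\\ \overline{\Omega(\bk)}&0\end{pmatrix},
\qquad \Omega(\bk)=1+e^{ik_1}+e^{ik_2}.
\]
The bands are $\pm|\Omega|$. The function $\Omega$ has two zeros, both nondegenerate. Away from them, the critical points of $|\Omega|$ are the origin, where $|\Omega|=3$, and the three van Hove points $(\pi,0)$, $(0,\pi)$ and $M=(\pi,\pi)$. The latter are permuted by the lattice rotations, and
\begin{equation}\label{saddle}
|\Omega(M+\bq)|=1+q_1q_2+O(|\bq|^4),\qquad |\bq|:=\max(|q_1|,|q_2|).
\end{equation}

\subsection{The interaction and the self-energy}

The Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{\tau=\uparrow,\downarrow}\sum_{x,y\in\Lambda_L}(h+\nu-\mu_b)_{xy}\,a^*_{x\tau}a_{y\tau}
+\lambda\sum_{x\in\Lambda_L}a^*_{x\uparrow}a_{x\uparrow}a^*_{x\downarrow}a_{x\downarrow}.
\end{equation}
Here $\mu_b$ is the bare chemical potential and $\nu$ is a translation invariant counter-term. The Hubbard model proper is the case $\nu=0$. There is no ultraviolet cutoff. We put
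\[
\beta=1/T,\qquad J=\log\beta,
\]
and we assume $J\ge2$. The letters $c,C$ denote positive numerical constants, which may change from line to line.

Space-time points are $\xi=(t,x)$, and $\int d\xi=\int_0^\beta dt\sum_x$. The distance $|\xi-\xi'|$ is the sum of the distance $|t-t'|$ on the circle of length $\beta$ and the graph distance $|x-x'|$. We write $\la\xi-\xi'\ra=1+|\xi-\xi'|$. The $L^1$ norm $\|\cdot\|_1$ of a kernel is taken with one argument fixed.

The Schwinger functions are the Gibbs expectations of time-ordered products of the operators $e^{tH}a_{x\tau}e^{-tH}$ and $e^{tH}a^*_{x\tau}e^{-tH}$. At equal times creation operators stand on the left. Let $S=\la\mathbf T\,a\,a^*\ra$ be the two-point function. Its Fourier transform, taken in time as $\int_0^\beta e^{ik_0t}S\,dt$, is a $2\times2$ matrix $\hat S(k)$, where $k=(k_0,\bk)$ and $k_0\in\pi T(2\mathbb Z+1)$. The self-energy is defined by
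\[
\hat S(k)^{-1}=-ik_0+h(\bk)+\nu(\bk)-\mu_b+\hat\Sigma(k).
\]
Derivatives of $\hat\Sigma$ in $k_0$ are difference quotients with step $2\pi T$. Salmhofer's criterion \cite{Salm,RW} requires, among other things, that all second derivatives of $\hat\Sigma$ be uniformly bounded in a domain $|\lambda\log T|<c$.

\begin{definition}\label{controlled}
Let $T\le d\le1$ and $\rho=1+\log(1/d)$. The model is \emph{controlled at distance $d$} if the following statements hold, with numerical constants $C$ and $d_0$.
\begin{itemize}
\item[(i)] All connected Schwinger functions have limits as $L\to\infty$. They are given by the graph expansion \eqref{expansion}, which converges geometrically and uniformly in $L$.
\item[(ii)] In the limit there is a Hermitian matrix $\mathcal E(\bk)=h(\bk)-\mu_b+O(\lambda)$ such that
\[
\hat S(k)=\big(-ik_0+\mathcal E(\bk)\big)^{-1}\big(1+O(|\lambda|^2\rho^2J)\big).
\]
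The amputated connected four-point function differs from the bare vertex by at most $C|\lambda|^2\rho J$ in $L^1$ norm.
\item[(iii)] The first and second derivatives of the self-energy satisfy
\[
\|\partial\hat\Sigma\|\le C|\lambda|^2\rho^2J,\qquad \|\partial^2\hat\Sigma\|\le C|\lambda|^2\rho^2/T .
\]
\item[(iv)] If $d\le d_0$, then
\begin{equation}\label{lower}
\sup_{k_0}\big\|\partial_{k_0}^2\hat\Sigma(k_0,M)\big\|\ge\frac{\lambda^2}{Cd}.
\end{equation}
\end{itemize}
\end{definition}

\subsection{The main results}

\begin{theorem}[No counter-term]\label{main1}
There is $c>0$ with the following property. Let $\nu=0$, and let $\lambda$ be real with $|\lambda|J\le c$. Then there is a number $\mu_*=\mu_*(\lambda,T)=1+O(\lambda)$ such that, for every $\mu_b\in[0,2]$, the model is controlled at distance $d=\min\{1,T+|\mu_b-\mu_*|\}$, provided that
\begin{equation}\label{domain}
|\lambda|\rho J\le c\qquad\text{and}\qquad \lambda^2\rho^2J\le c\sqrt d .
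\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\nu=0$, $\mu_b\in[0,2]$, and let $\lambda\neq0$ be real and small. Put $J_\lambda=\log(1/|\lambda|)$. The model is controlled in each of the following cases:
\begin{itemize}
\item[(a)] $|\lambda|\log^2T\le c$ and $|\mu_b-\mu_*|\ge|\lambda|^3J_\lambda^4$;
\item[(b)] $T\ge\exp\big(-c/(|\lambda|J_\lambda)\big)$ and $|\mu_b-\mu_*|\ge\lambda^2J_\lambda^2$;
\item[(c)] $T\ge C\lambda^4J_\lambda^6$, with no further condition on $\mu_b$.
\end{itemize}
The Hubbard model with $\mu_b=\mu_*$ violates Salmhofer's criterion.
\end{corollary}

\begin{proof}
In all three cases $\rho\le CJ_\lambda$ and $\rho\le2J$, and \eqref{domain} follows by substitution. For the last statement take $T=|\lambda|^3$. As $\lambda\to0$ we have $|\lambda\log T|\to0$, while the right side of \eqref{lower} equals $1/(C|\lambda|)$.
\end{proof}

The second theorem includes the exact van Hove filling $\mu=1$, where its hypothesis is the condition $|\lambda|\log^2T\le c$ of \cite{RW}.

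\begin{theorem}[All fillings in the range]\label{main2}
There is $c>0$ with the following property. Let $\mu\in[0,2]$, $d=\min\{1,T+|\mu-1|\}$, and let $\lambda$ be real with $|\lambda|\rho J\le c$. One can choose $\mu_b=\mu+O(\lambda)$ and a real symmetric $\nu$, depending on $L$ and convergent as $L\to\infty$, so that the model is controlled at distance $d$. This can be done in either of two ways.
\begin{itemize}
\item[(a)] $\sum_y|\nu_{xy}|\le C\lambda^4\log^4|\lambda|$. The upper eigenvalue of $\mathcal E$ has nondegenerate saddles at the van Hove points, where it equals $1-\mu$.
\item[(b)] $\mathcal E=h-\mu$, so that the Fermi surface is the free one. The counter-terms, the connected Schwinger functions and the self-energy extend analytically to the disk $|\lambda|<c/(\rho J)$. The right side of \eqref{lower} can be replaced by $\lambda^2\rho/(Cd)$.
\end{itemize}
\end{theorem}

\begin{remark}
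Part (b) is the setting of \cite{RW}. Its radius interpolates between $c/\log^2T$ at $\mu=1$ and $c/|\log T|$ at fixed $\mu\ne1$. At $\mu=1$ its lower bound is $\lambda^2|\log T|/(CT)$. Our lower bound concerns the frequency derivative, while that of \cite{RW} concerns a spatial derivative. Either one contradicts Salmhofer's criterion. In Theorem \ref{main1} the expansion is built on a propagator that depends on $\lambda$, and we make no claim about the Taylor series at fixed $\mu_b$.
\end{remark}

\section{The Multi-scale Analysis}

\subsection{The dressed propagator}

We treat the three choices of counter-term together. Fix a renormalized chemical potential $\mu\in[-\frac12,\frac52]$, and put $d=\min\{1,T+|\mu-1|\}$ and $\rho=1+\log(1/d)$. The counter-term will cancel the static self-energy at distances $|x-y|\ge\ell$. We assume
\begin{equation}\label{small}
|\lambda|\rho J\le c_0
\end{equation}
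and one of the following conditions:
\begin{itemize}
\item[(H1)] $\lambda$ is real, $\ell=\infty$ and $\lambda^2\rho^2J\le c_0\sqrt d$;
\item[(H2)] $\lambda$ is real, $1\le\ell<\infty$ and $\lambda^2\ell(1+\log\ell)^2\le c_0$;
\item[(H3)] $\lambda$ is complex and $\ell=0$.
\end{itemize}
The side $L$ is large, depending on $\beta$, or infinite. For $R\ge1$ put
\[
\rho_R=\min\{\rho,1+\log R\},\qquad \vartheta_R=(1+R/\beta)^{-6},
\]
and let
\[
\alpha=C_1|\lambda|^2,\qquad \eta=\alpha\rho^2J .
\]
The constant $C_1$ is fixed in Section \ref{construction}, and $c_0$ is chosen afterwards. We take $C_1c_0$ small, so that $\eta\le|\lambda|\rho J\le c_0$. The constants in this section and the next do not depend on $C_1$.

\begin{definition}
Let $\mathcal K$ be the set of kernels $K(\xi,\xi')=K(t-t';x,x')$ with the following properties. They are antiperiodic in time, and real in cases (H1) and (H2). They are invariant under translations, under the rotation by $\pi/3$ about the center of a hexagon, and under the exchange $x\leftrightarrow x'$. Finally,
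\begin{equation}\label{tail}
\int_{\la\xi-\xi'\ra\ge R}|K(\xi,\xi')|\,d\xi'\le\alpha\,\rho_R^2\,\vartheta_R^3/R\qquad\text{for all }R\ge1 .
\end{equation}
\end{definition}

The set $\mathcal K$ is closed in $L^1$. Summing \eqref{tail} over dyadic $R$ gives, for $2\le n\le7$ and $R\le\infty$,
\begin{equation}\label{moments}
\int\la\xi-\xi'\ra|K|\,d\xi'\le C\eta,\qquad
\int_{\la\xi-\xi'\ra<R}\la\xi-\xi'\ra^n|K|\,d\xi'\le C\alpha\rho^2\min(R,\beta)^{n-1}.
\end{equation}
We define $\hat K(k)$ for all real $k$ by integrating over $|t-t'|\le\beta/2$. For finite $L$ we first lift $K$ to the infinite lattice, sharing each value equally among the nearest preimages of $x'$. This preserves the symmetries and \eqref{tail}.

For $K\in\mathcal K$ define the static part, the counter-term and the band matrix by
\[
K^0=\int_0^\beta\cos(\pi Tt)K(t)\,dt,\qquad \nu_{xy}=-K^0_{xy}\one_{|x-y|\ge\ell},\qquad h_K=h+K^0+\nu-\delta .
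\]
The number $\delta$ is chosen as follows. The rotation by $\pi$ acts on the fiber at $M$ by an off-diagonal unitary matrix, which has two distinct eigenvalues. Hence all invariant operators are diagonal at $M$ in the eigenbasis of $h(M)$. Let $u$ be a unit vector with $h(M)u=u$, and put $\delta=\la u,(K^0+\nu)(M)u\ra$. Then $\delta$ is linear in $K$, and $h_K(M)u=u$.

In case (H3) we have $h_K=h$. In all cases $h_K$ is Hermitian. The dressed propagator $G=G_K$ is defined by
\begin{equation}\label{G}
\hat G(k)^{-1}=-ik_0+h_K(\bk)-\mu+\hat K(k)-K^0(\bk).
\end{equation}

\subsection{The Fermi surface near the van Hove points}

Since $h_K$ is real, symmetric and invariant under the rotation by $\pi$, the two diagonal entries of $h_K(\bk)$ are equal. Its eigenvalues are therefore
\[
E_\pm=f_0\pm|\Omega+f_1|,\qquad\text{with}\quad \|f_0\|_{C^1}+\|f_1\|_{C^1}\le C\eta .
\]
They are even and invariant under the lattice rotations, and $E_+(M)=1$.

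\begin{lemma}\label{shape}
There is a numerical constant $r_1>0$ such that, for $|\bq|\le r_1$,
\begin{equation}\label{grad}
\big|\nabla\big(E_+(M+\bq)-q_1q_2\big)\big|\le\tfrac1{100}\big(|\bq|+\sqrt d\big).
\end{equation}
For $T\le\epsilon\le1$, the fraction of momenta $\bk$ with $\min_\pm|E_\pm(\bk)-\mu|\le\epsilon$ is at most $C\epsilon\rho_{1/\epsilon}$.
\end{lemma}

\begin{proof}
By \eqref{saddle} we can choose $r_1$ so that $|\Omega|$ satisfies \eqref{grad} with right side $|\bq|/200$. This settles case (H3). In case (H1) the gradient of $E_+-|\Omega|$ near $M$ is at most $C\eta\le CC_1c_0\sqrt d$. In case (H2), \eqref{tail} gives
\begin{equation}\label{C2}
\|f_0\|_{C^2}+\|f_1\|_{C^2}\le C\alpha\,\ell(1+\log\ell)^2\le CC_1c_0 .
\end{equation}
The gradient of $E_+-|\Omega|$ vanishes at $M$ by evenness, so it is at most $CC_1c_0|\bq|$. This proves \eqref{grad}.

For the second statement we may assume $\epsilon\le1/10$. It suffices to treat $L=\infty$, because $E_\pm$ are Lipschitz and $L\gg\beta$. The set in question lies in $\{|\Omega|\le2.7\}$.

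Near a zero of $\Omega$ we use $\zeta=\Omega+f_1$ as a coordinate. The radial derivative of $E_\pm$ in $\zeta$ has modulus at least $1/2$, so this region contributes at most $C\epsilon$. Away from the zeros of $\Omega$ and from the van Hove points, $E_\pm$ is $C^1$-close to $\pm|\Omega|$. That region is covered by finitely many squares, on each of which one partial derivative is bounded away from zero. It also contributes at most $C\epsilon$.

It remains to consider $|\bq|\le r_1$. Put $b=\epsilon+|\mu-1|\ge d$. For $|\bq|\le\sqrt b/10$, \eqref{grad} gives $|E_+-1|\le b/10$. This square meets the set only if $b\le3\epsilon$, and then its area is at most $C\epsilon$. For $|\bq|\ge\sqrt b/10$ the right side of \eqref{grad} is at most $|\bq|/4$. Each frame $r\le|\bq|\le2r$ is then covered by four rectangles, on each of which one partial derivative of $E_+$ has modulus at least $r/2$. A frame thus contributes at most $C\epsilon$. There are at most $C\rho_{1/\epsilon}$ dyadic frames, since $b\ge\max(\epsilon,d)$.
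\end{proof}

\subsection{Decay of the propagator in the direct space}

\begin{proposition}\label{decay}
Let $K\in\mathcal K$ and $g(\xi,\xi')=|G(\xi,\xi')|+|G(\xi',\xi)|$. For all $R\ge1$, $\xi$ and $t'$,
\begin{equation}\label{Gbounds}
\sup_{\la\xi-\xi'\ra\ge R}g(\xi,\xi')\le C\,\frac{\rho_R\vartheta_R}{R},
\qquad
\sum_{x':\ \la\xi-\xi'\ra\ge R}g\big(\xi,(t',x')\big)^2\le C\,\frac{\rho_R\vartheta_R^2}{R}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Delta(k)=|k_0|+\min_\pm|E_\pm(\bk)-\mu|$. By \eqref{moments}, $\|\hat K(k)-K^0(\bk)\|\le C\eta(|k_0|+T)$. With $\hat G_0=(-ik_0+h_K-\mu)^{-1}$ it follows that, whenever $\Delta\ge T$,
\begin{equation}\label{GG0}
\|\hat G\|\le C/\Delta,\qquad \hat G=\hat G_0\big(1+O(\eta)\big).
\end{equation}
For $i=1,2$ define
\[
\|F\|_{(i)}=T\sum_{k_0}\Big(L^{-2}\sum_{\bk}\|F(k)\|^i\Big)^{1/i},
\]
with an integral over $\bk$ if $L=\infty$. The first norm bounds the supremum of the inverse Fourier transform of $F$. By Plancherel's identity, the second bounds its spatial $L^2$ norm at each time.

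By Lemma \ref{shape}, $\|\one_{\Delta\le\epsilon}\|_{(i)}\le C\epsilon(\epsilon\rho_{1/\epsilon})^{1/i}$ for $\epsilon\le1$. For $\epsilon\ge1$ this norm is at most $C\epsilon$. Put $Y=(\rho_R/R)^{1/i}$. Summing over dyadic $\epsilon$ we obtain, for $1\le R\le\beta$,
\begin{equation}\label{three}
\begin{gathered}
\|\Delta^{-1}\one_{\Delta\le3/R}\|_{(i)}\le CY,\qquad
\|\Delta^{-3}\one_{\Delta\ge c/R}\|_{(i)}\le CR^2Y,\\
\|\Delta^{-2}\one_{\Delta\ge c/R}\|_{(i)}\le CR(1+\log R)Y .
\end{gathered}
\end{equation}

\emph{The case $R\le4$.} The kernel of $(1-ik_0)^{-1}$ is bounded and local in space. Moreover $\|\hat G-(1-ik_0)^{-1}\|\le C\min(\Delta^{-1},\Delta^{-2})$. So \eqref{Gbounds} follows from \eqref{three} at $R=1$.

\emph{The case $4\le R\le\beta$.} We have $\hat G^{-1}=-ik_0+h-\mu-\delta+\hat K+\nu$. Let $D_R$ be the same expression with the kernels $K$ and $\nu$ restricted to $\la\xi-\xi'\ra<R$. The kernel $\nu$ also obeys \eqref{tail}. Hence
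\[
\|D_R-\hat G^{-1}\|\le C\alpha\rho^2/R,\qquad \|\partial D_R\|\le C,\qquad \|\partial^2D_R\|\le C(1+\alpha\rho^2R).
\]
Since $\Delta$ is Lipschitz, mollifying an indicator function gives a smooth $\chi_R$ which equals $1$ for $\Delta\le1/R$, vanishes for $\Delta\ge3/R$, and obeys $|\partial^n\chi_R|\le CR^n$ for $n\le7$. Put $P_R=(1-\chi_R)D_R^{-1}$. Then
\begin{align*}
\|\hat G-P_R\|&\le C\Delta^{-1}\one_{\Delta\le3/R}+C\alpha\rho^2R^{-1}\Delta^{-2}\one_{\Delta\ge1/R},\\
\|\partial^2P_R\|&\le C\big(\Delta^{-3}+(1+\alpha\rho^2R)\Delta^{-2}\big)\one_{\Delta\ge c/R}.
\end{align*}
The second bound also holds for difference quotients on the momentum grid. Indeed, $\Delta$ changes by at most $CT$ in one step, and $\Delta\ge T$ both on the grid and on the support of $P_R$.

Now \eqref{three} and $\alpha\rho^2J\le1$ give $\|\hat G-P_R\|_{(i)}+R^{-2}\|\partial^2P_R\|_{(i)}\le CY$. Two summations by parts in the inverse Fourier transform of $P_R$ yield \eqref{Gbounds}.

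\emph{The case $R\ge\beta$.} The function $P=(1-\chi_\beta)\hat G$ agrees with $\hat G$ at the Matsubara frequencies, where $\Delta\ge\pi T>3T$. By \eqref{moments},
\[
\|\partial^7P\|\le C\beta^5\big(\Delta^{-3}+(1+\alpha\rho^2\beta)\Delta^{-2}\big).
\]
Seven summations by parts give the bound $C(\beta/R)^7(\rho/\beta)^{1/i}\le C\vartheta_R(\rho/R)^{1/i}$. Finally $\rho_R=\rho$ in this range.
\end{proof}

In particular,
\begin{equation}\label{norms}
\int\Big(1+\frac{|\xi-\xi'|}\beta\Big)^4g^2\,d\xi'\le C\rho J,\qquad
\int\Big(1+\frac{|\xi-\xi'|}\beta\Big)^2g\,d\xi'\le C\beta^3,\qquad
\|\Delta^{-2}\|_{(1)}\le C\rho J .
\end{equation}

\section{The perturbation expansion}

\subsection{Graphs and bipeds}

A vertex $v$ at position $\xi_v$ carries four half-lines: two \emph{rows} $(v,\tau)$ and two \emph{columns} $(v,\tau)$, with $\tau=\uparrow,\downarrow$. A graph $\Gamma$ with $2p$ legs consists of a choice of $p$ rows and $p$ columns, the legs, and of a bijection between the remaining rows and columns. The pairs of the bijection are the lines. Put
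\[
A_{(v,\tau),(v',\tau')}=\delta_{\tau\tau'}G(\xi_v,\xi_{v'}).
\]
The value of $\Gamma$ is $\operatorname{sgn}(\Gamma)\prod_{e\in\Gamma}A_e$. For fixed legs, $\operatorname{sgn}(\Gamma)$ is the signature of the bijection, up to a common sign.

For a set $B$ of vertices, let $\ext(B)$ be the number of its half-lines that are not joined to a half-line of $B$. This number is even. In a connected graph with $p\ge1$ it is at least $2$ for every nonempty $B$. We call $B$ a \emph{biped} if $\ext(B)=2$. A \emph{skeleton} is a two-legged graph in which every nonempty proper subset has $\ext\ge4$. A biped is minimal under inclusion exactly when its internal lines form a skeleton.

Distinct minimal bipeds $B,B'$ are disjoint. Indeed, counting half-lines gives
\[
\ext(B\setminus B')+\ext(B'\setminus B)\le\ext(B)+\ext(B')=4,
\]
so $B\setminus B'$ is a biped and must equal $B$.

Let $\Sigma_m[G]$ be the contribution of the skeletons with $m$ vertices to the self-energy. Thus $-\Sigma_m[G]$ is $(-\lambda)^m/m!$ times the sum of their values, integrated with the positions of the legs fixed. The tadpole is the constant $\Sigma_1=-\lambda G(\xi,\xi)$. We fix
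\[
s=\lceil J\rceil .
\]
Let $W_{2p,n}$ be the analogous kernel, with coefficient $(-\lambda)^n/n!$, formed from the connected graphs with $n$ vertices and $2p$ legs which contain \emph{no biped with at most $s$ vertices}.

\subsection{The power counting for the low orders}

Let $\mathcal Q_m$ be the set of four-legged graphs on $\{1,\dots,m\}$ in which every nonempty subset has $\ext\ge4$. Cutting any line of a skeleton gives an element of $\mathcal Q_m$, and each element arises in at most four ways.

We use the theorem of Nash-Williams \cite{NW}: if every nonempty vertex set $B$ of a multigraph spans at most $2(|B|-1)$ edges, then the edges can be partitioned into two forests. A graph in $\mathcal Q_m$ has $2m-2$ lines and satisfies this condition. It is therefore the disjoint union of two spanning trees. The Cauchy--Schwarz inequality applied to these trees gives, for symmetric functions $f_e\ge0$,
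\begin{equation}\label{CS}
\sum_{x_2,\dots,x_m}\ \prod_{e=vv'}f_e(x_v,x_{v'})\le\prod_e\ \sup_x\Big(\sum_yf_e(x,y)^2\Big)^{1/2}.
\end{equation}
After \eqref{CS} only the time integrals remain. Let $t_e$ be the time difference along $e$, and put
\[
I(\Gamma)=\int\prod_{e\in\Gamma}(1+|t_e|)^{-1/2}\,dt_2\cdots dt_m .
\]
Let $I_{e,R}(\Gamma)$ be the same integral with the extra factor $\big((1+|t_e|)/R\big)^{1/2}\one_{1+|t_e|\le2R}$. The following estimate is of the type introduced in \cite{dCR}.

\begin{lemma}\label{time}
For $2\le m\le s$ and $R\ge1$,
\[
\frac1{m!}\sum_{\Gamma\in\mathcal Q_m}I(\Gamma)\le C^mJ^{m-1},\qquad
\frac1{m!}\sum_{\Gamma\in\mathcal Q_m}\sum_{e\in\Gamma}I_{e,R}(\Gamma)\le C^mJ^{m-2}.
\]
\end{lemma}

\begin{proof}
Give the line $e$ the scale $j_e\ge0$ defined by $2^{j_e}\le1+|t_e|<2^{j_e+1}$. There are at most $2J$ scales. For a connected component $B$ of the subgraph $\{e:j_e\le j\}$, let $\ext_j(B)\ge4$ count its half-lines which are not on lines of this subgraph.

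We integrate along a spanning tree which spans all these components. If there are $k$ components at scale $j$, then $k-1$ tree lines have $j_e>j$. The total number of lines with $j_e>j$ is $\frac12\sum_B\ext_j(B)-2$. Hence an assignment of scales contributes at most
\begin{equation}\label{pc}
C^m\prod_{j\ge0}\prod_B2^{-(\ext_j(B)-4)/4}.
\end{equation}

Call a component a \emph{quadruped} if $\ext_j(B)=4$. It then contains all lines between its vertices. The distinct quadrupeds with at least two vertices form a family $\mathcal F$ of nested or disjoint sets, which contains the whole graph. For $B\in\mathcal F$, contract the maximal quadrupeds strictly inside $B$. This gives a connected reduced graph with $k_B\ge2$ vertices and $2k_B-2$ lines. Each line belongs to exactly one reduced graph, and $\sum_{B\in\mathcal F}(k_B-1)=m-1$.

Let $e,e'$ be lines of a reduced graph which meet at its vertex $Y$, and let $j_e\le j<j_{e'}$. The component of $e$ at scale $j$ strictly contains $Y$, lies in $B$, and does not contain the line $e'$. So it is not a quadruped, and the half-line of $e'$ at $Y$ is counted in its $\ext_j$. For such components $(\ext_j-4)/4\ge\ext_j/12$. Thus \eqref{pc} is at most
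\[
C^m\prod_Y2^{-(j^+_Y-j^-_Y)/12},
\]
where $Y$ runs over the vertices of all reduced graphs, and $j^\pm_Y$ are the largest and smallest scales of the lines of that reduced graph at $Y$.

With one scale fixed, the sum over the other scales of a reduced graph is therefore at most $C^{k_B}$. A given $\mathcal F$ contributes at most $C^mJ^{|\mathcal F|}$ to $I(\Gamma)$. It contributes at most $C^mJ^{|\mathcal F|-1}$ to $I_{e,R}(\Gamma)$, since the extra factor is summable over $j_e$.

It remains to count the pairs $(\Gamma,\mathcal F)$. There are at most $C^mm!$ plane trees with $m$ labeled leaves and all branching numbers at least two. Each family $\mathcal F$ arises from $\prod_Bk_B!$ of them. For given $\mathcal F$ there are at most $C^m\prod_Bk_B!^2$ graphs. Finally,
\[
\prod_Bk_B!\le\prod_B2m^{k_B-2}\le C^mJ^{m-1-|\mathcal F|},
\]
because $m\le s\le2J$. Both bounds follow.
\end{proof}

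Let $g$ satisfy the second bound of \eqref{Gbounds}, even without the factor $\vartheta_R^2$. Taking $R=1+|t_e|$ there, we get from \eqref{CS} and Lemma \ref{time}
\begin{equation}\label{qm}
\frac1{m!}\sum_{\Gamma\in\mathcal Q_m}\sup_{\xi_1}\int\prod_{e\in\Gamma}g_e\;d\xi_2\cdots d\xi_m\le C^m(\rho J)^{m-1},\qquad 2\le m\le s .
\end{equation}

\begin{lemma}\label{sigma}
Let $G$ and $G'$ satisfy \eqref{Gbounds}, and let $2\le m\le s$. Then
\begin{align}
\int_{\la\xi-\xi'\ra\ge R}\big|\Sigma_m[G](\xi,\xi')\big|\,d\xi'&\le(C|\lambda|)^m(\rho J)^{m-2}\rho_R^2\vartheta_R^3/R,\label{sigtail}\\
\big\|\Sigma_m[G]-\Sigma_m[G']\big\|_1&\le(C|\lambda|)^m(\rho J)^{m-1}\|G-G'\|_\infty .\label{siglip}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{siglip}, replace $G$ by $G'$ one line at a time. Bound the line carrying $G-G'$ by its supremum, and apply \eqref{qm} to the others.

For \eqref{sigtail}, let $\la e\ra=\la\xi_v-\xi_{v'}\ra$ be the length of the line $e=vv'$. Split the integral according to the power of two $R_1$ with $R_1\le\max_e\la e\ra<2R_1$. Only $R_1\ge R/(2m)$ contributes.

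The lines shorter than $R_1/m$ do not connect the two ends of the longest line. So there is a cut all of whose lines have length at least $R_1/m$. Every cut of a skeleton has at least three lines, because $\ext(B)+\ext(B^c)\ge8$. We choose three such lines, in at most $(2m)^3$ ways.

The first is bounded by $Cm^7\rho_{R_1}\vartheta_{R_1}/R_1$ and removed, which leaves a graph in $\mathcal Q_m$. In \eqref{CS}, each of the other two contributes at most
\[
Cm^7\,\vartheta_{R_1}(\rho_{R_1}/R_1)^{1/2}\,\one_{1+|t_e|\le2R_1}.
\]
Each of the remaining $2m-4$ lines contributes at most $C\rho^{1/2}(1+|t_e|)^{-1/2}$. The second bound of Lemma \ref{time} now gives $(C|\lambda|)^m(\rho J)^{m-2}\rho_{R_1}^2\vartheta_{R_1}^3/R_1$. Summing over $R_1$ proves \eqref{sigtail}.
\end{proof}

\subsection{The large orders}

At large orders we must use the fermionic signs.

\begin{theorem}\label{large}
Let $G$ satisfy \eqref{Gbounds}, and let $p,n\ge1$. Then
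\begin{equation}\label{Wbound}
\big\|(1+\operatorname{diam}/\beta)^2\,W_{2p,n}\big\|_1\le C_p\,\beta^{3p}\,(C|\lambda|)^n(\rho J)^{n-1},
\end{equation}
where $\operatorname{diam}$ is the diameter of the set of positions of the legs. The constant $C$ does not depend on $p$.
\end{theorem}

We need a version of Hadamard's inequality with constraints. We regard a permutation $\pi$ as a set of matrix positions. A \emph{counting condition} is a condition $|\pi\cap F|\ge j$, where $F$ is a set of positions and $j\le4$.

\begin{lemma}\label{hadamard}
Let $A$ be an $m\times m$ matrix, and let $\kappa_e>0$ be given for each position $e$. Let $\mathcal R$ be the set of permutations which satisfy $k$ given counting conditions and have $\prod_{e\in\pi}A_e\ne0$. Suppose that $\mathcal R$ is nonempty, and put
\[
N(t)=\min_{\pi\in\mathcal R}\#\{e\in\pi:\kappa_e<t\},\qquad
\log\Theta^2=\int_1^\infty\big(m-N(t)\big)\frac{dt}t-\int_0^1N(t)\frac{dt}t .
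\]
Then
\[
\Big|\sum_{\pi\in\mathcal R}\operatorname{sgn}(\pi)\prod_{e\in\pi}A_e\Big|\le5^k\,\Theta\,\exp\Big(\frac12\sum_e\frac{|A_e|^2}{\kappa_e}\Big).
\]
\end{lemma}

\begin{proof}
Let $y_1<\dots<y_l$ be the values taken by $\kappa$, and let $N_i(\pi)=\#\{e\in\pi:\kappa_e\le y_i\}$. Consider the polynomial
\[
P(z)=\sum_{\pi\in\mathcal R}\operatorname{sgn}(\pi)\prod_{e\in\pi}\frac{A_e}{\sqrt{\kappa_e}}\ \prod_{i<l}z_i^{N_i(\pi)} .
\]
For an integer $X\ge0$ we have
\[
\one_{X\ge j}=1-\sum_{0\le j'<j}\int_0^{2\pi}e^{i\varphi(X-j')}\frac{d\varphi}{2\pi}.
\]
We insert this for each counting condition. For $|z_i|\le1$ it represents $P(z)$ as an integral of determinants against a measure of total variation at most $5^k$. The entries have modulus at most $|A_e|/\sqrt{\kappa_e}$. Hadamard's inequality and $x\le e^{x^2/2}$ give
\[
|P(z)|\le5^k\exp\Big(\frac12\sum_e|A_e|^2/\kappa_e\Big).
\]
The polynomial $P$ is divisible by $\prod_iz_i^{\min_\pi N_i(\pi)}$. By the maximum principle the quotient obeys the same bound. The sum to be estimated equals $y_l^{m/2}P(z)$ at $z_i=(y_i/y_{i+1})^{1/2}$. At this point $y_l^{m/2}\prod_iz_i^{\min_\pi N_i(\pi)}=\Theta$.
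\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We fix the legs, which costs a factor $(2n)^{2p}\le C_p2^n$. After dividing $G$ by a constant we may assume $g\le1$. The graphs in the sum have no line from a vertex to itself, so we set those entries of $A$ to zero. In the first five steps the positions $\xi_1,\dots,\xi_n$ are fixed.

\medskip\noindent\emph{Step 1: connectedness.}
Split the sum according to the function $D$ which gives the distance in $\Gamma$ from the vertex $1$. Let $D\ge0$ be integer valued and vanish only at $1$. A graph is connected with distance function $D$ exactly when two things hold:
\begin{itemize}
\item $|D(v)-D(v')|\le1$ along every line;
\item every $v\ne1$ has a line to a vertex $v'$ with $D(v')=D(v)-1$.
\end{itemize}
We impose the first by setting the other entries of $A$ to zero. The second consists of $n-1$ counting conditions. For $v\ne v'$ put
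\[
w_{vv'}=g(\xi_v,\xi_{v'})^2\,\one_{|D(v)-D(v')|\le1}\le1 .
\]
We may assume that this weighted graph is connected, since otherwise the sum vanishes.

\medskip\noindent\emph{Step 2: the hierarchy of minimum cuts.}
For $|B|\ge2$ let $\operatorname{cut}(B)$ be the least weight of a cut of the weighted graph restricted to $B$. Split $\{1,\dots,n\}$ along a minimum cut, and repeat in each part until only single vertices remain. Let $\mathcal H$ be the family of the $2n-1$ sets obtained. Define
\[
\kappa_{vv'}=\max\{\operatorname{cut}(B):B\in\mathcal H,\ v,v'\in B\}>0 .
\]
The pairs separated when $B$ is split have total weight $\operatorname{cut}(B)$. Hence
\begin{equation}\label{strength}
w_{vv'}\le\kappa_{vv'},\qquad \sum_{v<v'}w_{vv'}/\kappa_{vv'}\le n-1 .
\end{equation}
For $t>0$ let $\mathcal P_t$ be the partition into the maximal sets $B\in\mathcal H$ which are singletons or have $\operatorname{cut}(B)\ge t$. Two vertices lie in different blocks exactly when $\kappa_{vv'}<t$. Let $b(t)$ be the number of blocks with more than $s$ vertices. Since $w\le1$, such a block also has more than $t$ vertices. Thus
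\begin{equation}\label{bt}
b(t)\le\min(n/s,\,n/t).
\end{equation}

We now add the counting conditions $\ext(B)\ge4$ for all $B\in\mathcal H$ with $|B|\le s$. They do not change the sum. There are at most $3n$ counting conditions in all.

\medskip\noindent\emph{Step 3: the small bipeds.}
We keep the counting conditions. The indicator that $\Gamma$ has no biped with at most $s$ vertices equals $\sum_{\mathcal B}(-1)^{|\mathcal B|}$, where $\mathcal B$ runs over all families of minimal bipeds of $\Gamma$ with at most $s$ vertices.

Fix a family $\mathcal B$ of disjoint sets $X$ with $2\le|X|\le s$, and a skeleton $\Gamma_X$ on each. Let $n'$ be the number of vertices after each $X$ is contracted to a point. The lines outside the skeletons will be called \emph{outer}. Their number is
\[
m=2n'-p-|\mathcal B| .
\]
They form a bijection restricted only by counting conditions, so Lemma \ref{hadamard} applies to their sum. Each pair of vertices carries at most four nonzero entries of $A$. By \eqref{strength} the sum over the outer lines is therefore at most $C^n\Theta$.

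\medskip\noindent\emph{Step 4: the bound on $\Theta$.}
Put $t_X=\min_{e\in\Gamma_X}\kappa_e$. The set $X$ meets several blocks of $\mathcal P_t$ exactly when $t_X<t$. Let $u(t)$ be the number of such $X$.

Let $\mathcal P'_t$ be obtained from $\mathcal P_t$ by merging blocks that meet a common $X$, and let $k(t)$ be its number of blocks. There are numbers $t_1\le\dots\le t_{n'-1}$ with $k(t)-1=\#\{i:t_i<t\}$.

At most $u(t)$ blocks of $\mathcal P'_t$ are not blocks of $\mathcal P_t$. By the counting conditions, every block has $\ext\ge2$, and all but $u(t)+b(t)$ of them have $\ext\ge4$. A line between different blocks of $\mathcal P'_t$ is outer and has $\kappa_e<t$. Since the graph is also connected,
\[
N(t)\ge\max\{k(t)-1,\ 2k(t)-u(t)-b(t)-p\}.
\]
Put $r=\lfloor n/s\rfloor+p$. Using \eqref{bt} and the value of $m$, we obtain
\begin{align*}
N(t)&\ge2\,\#\{i:t_i<t\}-\#\{i\le r:t_i<t\}-\#\{X:t_X<t\},\\
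m-N(t)&\le2\,\#\{i:t_i\ge t\}-\#\{X:t_X\ge t\}+n/t .
\end{align*}
We use the first inequality for $t<1$ and the second for $t\ge1$. The identity $\log y=\int_1^\infty\one_{y\ge t}\frac{dt}t-\int_0^1\one_{y<t}\frac{dt}t$ then gives
\begin{equation}\label{Theta}
\Theta\le e^{n/2}\prod_{X\in\mathcal B}t_X^{-1/2}\ \prod_{i>r}t_i\ \prod_{i\le r}\max(t_i,\sqrt{t_i}).
\end{equation}
By \eqref{strength}, the factor $t_X^{-1/2}$ is compensated by one line of $\Gamma_X$:
\begin{equation}\label{spare}
t_X^{-1/2}\prod_{e\in\Gamma_X}|A_e|\le\sum_{e\in\Gamma_X}\ \prod_{e'\in\Gamma_X\setminus e}\sqrt{w_{e'}} .
\end{equation}

\medskip\noindent\emph{Step 5: spanning trees.}
We claim that
\begin{equation}\label{trees}
\prod_{i>r}t_i\ \prod_{i\le r}\max(t_i,\sqrt{t_i})\le2^n\sum_{\mathcal T}\ \sum_{\mathcal T'\subset\mathcal T,\ |\mathcal T'|\le r}\ \prod_{e\in\mathcal T\setminus\mathcal T'}w_e\prod_{e\in\mathcal T'}\sqrt{w_e}.
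\end{equation}
Here $\mathcal T$ runs over the sets of pairs of vertices which form a spanning tree after the sets $X$ are contracted.

We use the contraction argument of \cite{KS}. Go through the distinct values $t$ of the $t_i$ in decreasing order. Consider a block of $\mathcal P'_t$ which is a union of $j\ge2$ blocks of $\mathcal P'_{t+0}$. Join these parts by $j-1$ successive choices of a pair between two different current parts.

A current part splits no $X$, so it must split a block of $\mathcal P_t$. The pairs joining it to the other parts therefore have total weight at least $t$. When $j'$ parts remain, the available pairs thus have $\sum w\ge j't/2$. Since $w\le1$, they also have $\sum\sqrt w\ge j'\max(t,\sqrt t)/2$.

Give the last $r$ choices of the whole process the weight $\sqrt w$, and the others the weight $w$. The sum over all sequences of choices is at least the left side of \eqref{trees} times $\prod j!\,2^{1-j}$, the product running over the blocks treated. Each pair $(\mathcal T,\mathcal T')$ comes from at most $\prod(j-1)!$ sequences. This proves \eqref{trees}.

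\medskip\noindent\emph{Step 6: summation and integration.}
Combine \eqref{Theta}, \eqref{spare} and \eqref{trees}. In each term, $\mathcal T$ and the graphs $\Gamma_X\setminus e$ together connect all $n$ vertices. The term vanishes unless $D$ changes by at most one along their lines. So the sum over $D$ costs at most $3^n$, after which we replace $w$ by $g^2$.

By the same connectedness, the weight in \eqref{Wbound} is absorbed by replacing $g(\xi,\xi')$ with $(1+|\xi-\xi'|/\beta)^2g(\xi,\xi')$ on every line. The bound \eqref{qm} remains valid for this function.

We integrate from the leaves of $\mathcal T$. By \eqref{norms}, a line of $\mathcal T\setminus\mathcal T'$ gives $C\rho J$, and a line of $\mathcal T'$ gives $C\beta^3$. By \eqref{qm}, the sum over $\Gamma_X$ and $e$ gives $|X|!\,C^{|X|}(\rho J)^{|X|-1}$.

There are at most $n^{n'}\prod_X|X|\le2^nn^{n'}$ trees $\mathcal T$, and at most $2^n$ subsets $\mathcal T'$. For given $n'$, the sum of $\prod_X|X|!$ over the families $\mathcal B$ is at most $2^nn!/n'!$. After division by $n!$ the total is at most
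\[
C^n(\rho J)^{n-1}\beta^{3r}\sum_{n'}\frac{n^{n'}}{n'!}\le(Ce)^n(\rho J)^{n-1}\beta^{3r}.
\]
Finally $\beta^{3r}\le e^{3n}\beta^{3p}$, because $s\ge\log\beta$.
\end{proof}

\section{Construction of the Self-energy function}\label{construction}

\subsection{The truncated Dyson equation}

\begin{proposition}\label{fixed}
The equation
\begin{equation}\label{dyson}
K=\sum_{m=2}^s\Sigma_m[G_K]
\end{equation}
has a unique solution in $\mathcal K$. The solution and its propagator converge as $L\to\infty$. In case (H3) they are analytic in $\lambda$.
\end{proposition}

\begin{proof}
The right side inherits reality and the lattice symmetries from $G_K$. Its symmetry in $x,x'$ follows by reversing all lines and all times. By \eqref{sigtail} and \eqref{small} it satisfies \eqref{tail}, if $C_1$ is a sufficiently large numerical constant. This fixes $C_1$.

Let $G,G'$ correspond to $(K,\mu)$ and $(K',\mu')$, and let $\rho$ be the larger of the two values. The resolvent identity, \eqref{GG0} and \eqref{norms} give
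\begin{equation}\label{Glip}
\|G-G'\|_\infty\le C\rho J\big(\|K-K'\|_1+|\mu-\mu'|\big).
\end{equation}
By \eqref{siglip}, the right side of \eqref{dyson} is then Lipschitz in $(K,\mu)$ with constant $C(|\lambda|\rho J)^2\le1/2$. The contraction principle gives existence and uniqueness.

The iterates starting from $K=0$ converge uniformly in $L$ and $\lambda$. By induction, each iterate has a limit as $L\to\infty$. For the propagator this is the convergence of Riemann sums, after subtracting $(1-ik_0)^{-1}$. For the graphs it is dominated convergence, with the integrable majorant in \eqref{Gbounds}. In case (H3) each iterate is analytic in $\lambda$. Both properties pass to the limit.
\end{proof}

From now on $K$ is this solution. We define the bare chemical potential by
\begin{equation}\label{mub}
\mu_b=\mu+\delta-\lambda G(\xi,\xi)=\mu+O(\lambda).
\end{equation}
Then \eqref{G} and \eqref{dyson} give
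\begin{equation}\label{bare}
\hat G^{-1}-\sum_{m=1}^s\hat\Sigma_m[G]=-ik_0+h+\nu-\mu_b .
\end{equation}

\subsection{The Schwinger functions}

\begin{proposition}\label{identify}
Let $\lambda$ be real and $L$ finite. The connected Schwinger functions of \eqref{ham} are
\begin{equation}\label{expansion}
S^c_{2p}=\delta_{p,1}\,G+G^{\otimes2p}W_{2p},\qquad W_{2p}=\sum_{n\ge1}W_{2p,n},
\end{equation}
where $G^{\otimes2p}$ attaches a propagator to each leg.
\end{proposition}

\begin{proof}
For $|z|<2$ put $\hat C_z=\big(\hat G^{-1}-\sum_{m\le s}z^m\hat\Sigma_m[G]\big)^{-1}$. Only finitely many momenta can make this singular, and $C_0=G$. So $C_z$ exists outside a finite set of values of $z$. By \eqref{bare}, $C_1$ exists and is the free propagator of \eqref{ham}.

Consider the perturbation series with propagator $C_z$ and coupling $z\lambda$, both for the partition function and for the unnormalized Schwinger functions. Their terms of order $n$ are integrals of determinants of $C_z$, divided by $n!$.

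Write $C_z=C_1+(C_z-C_1)$. Every minor of $C_1$ is a free time-ordered expectation, so it is bounded by $1$ by H\"older's inequality for traces. The difference $C_z-C_1$ has Fourier coefficients $O(k_0^{-2})$, so Gram's inequality bounds its minors exponentially in their size. By the Laplace expansion, the minors of $C_z$ are also exponentially bounded, locally uniformly in $z$. Since the volume is finite, the series converge to analytic functions of $z$. At $z=1$ they are the Duhamel series of \eqref{ham}.

The connected functions are therefore meromorphic on the disk minus a finite set. They are regular at $z=0$. They are also regular at $z=1$, where the partition function is positive.

Near $z=0$ they are sums of connected graphs with lines $C_z$. Expand each $C_z$, including the external ones, as a geometric series in $G$ and the $z^m\Sigma_m[G]$. The resulting terms correspond to pairs consisting of a connected graph with lines $G$ and a family $\mathcal B$ of its minimal bipeds with at most $s$ vertices. An inserted $\Sigma_m$ has the sign opposite to that of the same skeletons inside a graph. The pair thus carries the factor $(-1)^{|\mathcal B|}$, and the sum over $\mathcal B$ cancels all graphs with a biped of at most $s$ vertices.

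The Taylor series at $z=0$ is consequently \eqref{expansion} with $W_{2p,n}$ replaced by $z^nW_{2p,n}$. By Theorem \ref{large} and \eqref{small} it converges for $|z|<2$. The identity theorem gives the result at $z=1$.
\end{proof}

We can now verify the first three items of Definition \ref{controlled}, with $\mathcal E=h_K-\mu$. Each term of \eqref{expansion} has a limit as $L\to\infty$ by dominated convergence, and \eqref{Wbound} is uniform in $L$. This proves (i).

We have $W_{2,n}=0$ for $n\le s$, since the whole graph is then a biped. As $s\ge\log\beta$, for small $c_0$ Theorem \ref{large} gives
\begin{equation}\label{rest}
\big\|(1+\operatorname{diam}/\beta)^2W_2\big\|_1+\sum_{n>s}\|W_{4,n}\|_1\le|\lambda|^2T^{20}.
\end{equation}
The graphs of $W_{4,n}$ with $n\le s$ belong to $\mathcal Q_n$. Hence \eqref{qm} and \eqref{rest} give
\begin{equation}\label{vertex}
\|W_4-W_{4,1}\|_1\le C|\lambda|^2\rho J,
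\end{equation}
where $W_{4,1}$ is the bare vertex. By \eqref{rest} and \eqref{norms}, amputating with $S$ instead of $G$ preserves this bound. Together with \eqref{GG0} this proves (ii).

Finally, $S=G+GW_2G$ and \eqref{bare} give
\[
\hat\Sigma=\Sigma_1+\hat K-\hat W_2\big(1+\hat G\hat W_2\big)^{-1}.
\]
The derivatives of $\hat G$ of order at most two are $O(\beta^3)$. By \eqref{rest}, the last term and its first two derivatives are $O(|\lambda|^2T^{10})$. So (iii) follows from \eqref{moments}. Item (iv) is proved in Section \ref{lowerbounds}.

\subsection{Proof of Theorem \ref{main2}}

For (a), take $\ell=c'\lambda^{-2}(\log|\lambda|)^{-2}$, with $c'$ so small that (H2) holds. Then \eqref{tail} gives
\[
\sum_y|\nu_{xy}|\le\alpha(1+\log\ell)^2/\ell\le C\lambda^4\log^4|\lambda| .
\]
The saddles are nondegenerate by \eqref{saddle} and \eqref{C2}.

For (b), take $\ell=0$, so that $h_K=h$. The bounds \eqref{Wbound} and \eqref{rest} hold for complex $\lambda$. Analyticity follows from Proposition \ref{fixed} and the uniform convergence of \eqref{expansion}. The improved lower bound is part of Theorem \ref{lowerthm} below. \qed

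\subsection{Proof of Theorem \ref{main1}}

Take $\ell=\infty$, so that $\nu=0$. It remains to invert \eqref{mub}. Let $\mathcal A$ be the set of $\mu\in[-\frac12,\frac52]$ which satisfy \eqref{small} and (H1). Both conditions are monotone in $d$, and both hold at $d=1$. So $\mathcal A$ is the whole interval minus a possibly empty open interval centered at $1$.

On $\mathcal A$ put $f_L(\mu)=\mu_b-\mu=\delta-\lambda G(\xi,\xi)$. The Lipschitz estimates in the proof of Proposition \ref{fixed} compare any two points $\mu,\mu'\in\mathcal A$, including points on opposite sides of $1$. They give $\|K-K'\|_1\le C(\lambda\rho J)^2|\mu-\mu'|$. With \eqref{Glip} this yields
\[
|f_L(\mu)-f_L(\mu')|\le C|\lambda|\rho J\,|\mu-\mu'|\le\tfrac12|\mu-\mu'| .
\]
Extend $f_L$ linearly across the missing interval, and define
\[
\mu_*=1+f_\infty(1)=1+O(\lambda).
\]
For each $\mu_b\in[0,2]$ the equation $\mu_L+f_L(\mu_L)=\mu_b$ has a unique solution, and $\mu_L\to\mu_\infty$. Moreover
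\[
\tfrac12|\mu_\infty-1|\le|\mu_b-\mu_*|\le\tfrac32|\mu_\infty-1| .
\]
For large $L$, the number $\min\{1,T+|\mu_L-1|\}$ is therefore within a factor $3$ of the number $d$ in Theorem \ref{main1}. If $c$ is small, \eqref{domain} implies $\mu_L\in\mathcal A$.

The construction at $\mu=\mu_L$ then gives the model \eqref{ham} with $\nu=0$ and the prescribed $\mu_b$. Its propagator converges as $L\to\infty$ by Proposition \ref{fixed} and \eqref{Glip}. Items (i)--(iii) follow as above, and (iv) follows from Theorem \ref{lowerthm}. \qed

\section{The Lower Bounds}\label{lowerbounds}

\begin{theorem}\label{lowerthm}
Let $\lambda$ be real, and assume \eqref{small} and one of (H1)--(H3). If $d$ is smaller than a numerical constant, then \eqref{lower} holds. In case (H3) it holds with right side $\lambda^2\rho/(Cd)$.
\end{theorem}

We work with large even $L$, so that $M$ belongs to the momentum grid. Only finitely many frequencies occur, so the bound passes to the limit $L\to\infty$. Fix a Matsubara frequency $\omega\in[100d,110d]$, and define
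\[
\mathcal Df=\frac{f(\omega)-f(-\omega)}{2i\omega}-\frac{f(3\omega)-f(-3\omega)}{6i\omega}.
\]
Up to a phase, $\mathcal Df$ is a third difference with step $2\omega$, divided by $6\omega$. Hence
\begin{equation}\label{Dbound}
|\mathcal Df|\le2\omega\sup|\partial_{k_0}^2f|,
\end{equation}
where only frequencies in $[-3\omega,3\omega]$ enter. For real $E$ and $f(k_0)=(-ik_0+E)^{-1}$ we have
\[
\mathcal Df=\phi(E):=\frac{8\omega^2}{(\omega^2+E^2)(9\omega^2+E^2)}\in(0,\omega^{-2}].
\]

\subsection{An inequality from positivity}

On operators consider the scalar product $(X,Y)=\la X^*Y+YX^*\ra$. The map $\mathcal LX=[X,H]$ is self-adjoint for it. The KMS condition gives
\[
\int_0^\beta e^{ik_0t}\big\la e^{tH}Ye^{-tH}X^*\big\ra\,dt=\big(X,(-ik_0+\mathcal L)^{-1}Y\big).
\]
Let $\varphi_\bk$ be the normalized Bloch functions of the upper band of $h_K$, and let $a_{\bk\tau}$ be the corresponding annihilation operators. The operator $a=a_{M\uparrow}$ is a unit vector. Put
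\[
S_M(k_0)=\big(a,(-ik_0+\mathcal L)^{-1}a\big),\qquad \Sigma_M(k_0)=\la u,\hat\Sigma(k_0,M)u\ra .
\]
For any operator $O$ put
\[
F_O(k_0)=S_M(k_0)^{-1}\big(a,(-ik_0+\mathcal L)^{-1}O\big).
\]

\begin{lemma}\label{mori}
$|\mathcal DF_O|^2\le\omega^{-2}\,(O,O)\,|\mathcal D\Sigma_M|$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection on $a^\perp$. Put $\mathcal L'=\Pi\mathcal L\Pi$ and $\psi=\Pi\mathcal La$. The Schur complement formulas give
\begin{align*}
S_M(k_0)^{-1}&=-ik_0+(a,\mathcal La)-\big(\psi,(-ik_0+\mathcal L')^{-1}\psi\big),\\
F_O(k_0)&=(a,O)-\big(\psi,(-ik_0+\mathcal L')^{-1}\Pi O\big).
\end{align*}
The matrix $\hat S(k_0,M)$ is diagonal in the eigenbasis of $h(M)$. So $S_M^{-1}$ and $\Sigma_M$ differ by an affine function of $k_0$, which $\mathcal D$ annihilates. Therefore
\[
\mathcal D\Sigma_M=-\big(\psi,\phi(\mathcal L')\psi\big),\qquad \mathcal DF_O=-\big(\psi,\phi(\mathcal L')\Pi O\big).
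\]
Since $0\le\phi(\mathcal L')\le\omega^{-2}$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The test operator}

We choose an operator which annihilates two particles and one hole near the saddle. Put $r=\sqrt\omega$. Let $Q_1,Q_2,Q_3$ be the squares with centers
\[
M+r(2,1),\qquad M+r(-1,-2),\qquad M+r(1,-1)
\]
and half-sides $r/10$, $r/10$ and $r/5$. They are disjoint and do not contain $M$. If $\bk_1\in Q_1$ and $\bk_2\in Q_2$, then $\bk_3=\bk_1+\bk_2-M$ lies in $Q_3$. By \eqref{grad}, the energies $E_j=E_+(\bk_j)-\mu$ satisfy
\begin{equation}\label{energies}
E_1,\ E_2,\ -E_3\ \in\ [\omega/2,\,3\omega].
\end{equation}
Put $b_{j\tau}(x)=\sum_{\bk\in Q_j}\varphi_\bk(x)a_{\bk\tau}$, and define
\[
O=\sum_x\overline{\varphi_M(x)}\;b_{3\downarrow}(x)^*\,b_{2\downarrow}(x)\,b_{1\uparrow}(x)
=\sum_{\bk_1\in Q_1,\ \bk_2\in Q_2}\gamma(\bk_1,\bk_2)\,a^*_{\bk_3\downarrow}a_{\bk_2\downarrow}a_{\bk_1\uparrow}.
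\]
For small $d$ the Bloch vectors involved are close to $u$, up to phases. Hence $|\gamma|$ is comparable to $L^{-2}$, and $\sum|\gamma|^2$ is comparable to $\omega^2$.

\begin{lemma}\label{Onorm}
$(O,O)\le C\omega^2$.
\end{lemma}

\begin{proof}
Write $c_1,c_2,c_3$ for the three fields in $O$. Different fields and their adjoints anticommute. The anticommutator $P_j(x,y)=\{c_j(x),c_j(y)^*\}$ is the kernel of an orthogonal projection, and $\|c_j(x)\|^2=P_j(x,x)\le C\omega$. Moving the adjoints to the left gives
\[
\{O,O^*\}=\sum_{\emptyset\ne I\subset\{1,2,3\}}\pm\sum_{x,y}\Big(\prod_{j\in I}P_j(x,y)\Big)X_I(y)^*X_I(x),
\qquad X_I(x)=\overline{\varphi_M(x)}\prod_{j\notin I}c_j(x).
\]
Entrywise multiplication by a positive matrix multiplies the operator norm by at most its largest diagonal entry. So the matrix $\prod_{j\in I}P_j(x,y)$ has norm at most $(C\omega)^{|I|-1}$. Also $\sum_x\|X_I(x)\|^2\le(C\omega)^{3-|I|}$. Each term therefore has norm at most $C\omega^2$.
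\end{proof}

\begin{lemma}\label{overlap}
$\mathcal DF_O=-\lambda\big(Z+O(|\lambda|\rho J)\big)$, where $Z$ is real and $Z\ge1/C$.
\end{lemma}

\begin{proof}
The numerator of $F_O$ is a four-point function. Its disconnected parts vanish, by spin conservation and because $\bk_1\ne M$. By \eqref{expansion} it consists of $W_4$ with four propagators attached. The propagator at $(k_0,M)$ cancels $S_M^{-1}$ up to a factor $1+O(\eta)$.

First replace this factor by $1$, $W_4$ by the bare vertex, and the other three propagators by $G_0$. The result is the first order term for the free Hamiltonian with band matrix $h_K-\mu$. The relevant part of the interaction is $\lambda O^*a$, so this term equals
\[
F^0(k_0)=-\lambda\sum_{\bk_1,\bk_2}|\gamma|^2\ \frac{(1-n_1)(1-n_2)n_3+n_1n_2(1-n_3)}{-ik_0+E_1+E_2-E_3},\qquad n_j=\frac1{1+e^{\beta E_j}} .
\]
By \eqref{energies} the numerator is at least $1/8$, and $\phi(E_1+E_2-E_3)\ge1/(C\omega^2)$. Hence $\mathcal DF^0=-\lambda Z$ with $Z\ge1/C$.

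The error is bounded using \eqref{vertex}, \eqref{GG0}, \eqref{energies} and $\eta\le|\lambda|\rho J$:
\[
|F_O-F^0|\le C\lambda^2\rho J\,\Big(L^{-2}\sum_{\bk_1,\bk_2}|\gamma|\Big)\;T^2\sum_{q_0,q_0'}\frac1{(|q_0|+\omega)(|q_0'|+\omega)(|q_0+q_0'-k_0|+\omega)} .
\]
The momentum sum in parentheses is at most $C\omega^2$. For $|k_0|\le3\omega$ the frequency sum, including the factor $T^2$, is at most $C/\omega$. Thus $|\mathcal D(F_O-F^0)|\le C\lambda^2\rho J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Lemmas \ref{mori}--\ref{overlap} give $|\mathcal D\Sigma_M|\ge\lambda^2/C$. Since $\omega\le110d$, \eqref{Dbound} gives \eqref{lower}.

In case (H3) we have $E_+=|\Omega|$. Apply the maps
\[
M+(q_1,q_2)\longmapsto M+(4^jq_1,4^{-j}q_2),\qquad 1\le4^j\le\omega^{-1/8},
\]
to the three squares. Their number $N$ is at least $\rho/C$. They preserve area, the product $q_1q_2$, and the relation $\bk_3=\bk_1+\bk_2-M$. The error term in \eqref{saddle} is $O(\omega^{3/2})$ on all the images, so \eqref{energies} still holds. Lemmas \ref{Onorm} and \ref{overlap} therefore apply to each of the resulting operators $O_j$.

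The $3N$ rectangles are disjoint, as one sees from their first coordinates. So $O_j$ anticommutes with $O_{j'}^*$ for $j\ne j'$. For $O=\sum_jO_j$ we obtain $(O,O)\le CN\omega^2$ and $|\mathcal DF_O|\ge N|\lambda|/C$. Lemma \ref{mori} now gives $|\mathcal D\Sigma_M|\ge N\lambda^2/C$, and \eqref{Dbound} completes the proof.
\end{proof}

\section{Conclusions and Perspectives}

We have constructed the nearest neighbor honeycomb Hubbard model through the crossover from half-filling to van Hove filling, and shown that it violates Salmhofer's criterion without any change of its hopping.

The natural complete statement would be Theorem \ref{main1} without the second condition in \eqref{domain}. We have not proved it. That condition is used only in Lemma \ref{shape}. We control the static self-energy in $C^1$ only to within $\lambda^2\rho^2J$, and this exceeds the free Fermi velocity very close to the van Hove points. We therefore cannot exclude that the interaction flattens the saddle and makes the density of states more singular than a logarithm. Theorem \ref{main2}(a) shows that any such effect can be undone by a perturbation of size $\lambda^4\log^4|\lambda|$.

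It also remains open whether the series in Theorem \ref{main2}(b) diverges for $|\lambda|\ge C/(\rho J)$.

\end{document}
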